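\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\vs}{\varsigma}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The constant factor in all phases of the six-vertex model]{The constant factor in all phases of the six-vertex model with domain wall boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
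We determine the constant factor in the large $N$ asymptotics of the domain wall partition function $Z_N$ of the six-vertex model for all positive weights. Bleher and Bothner found this factor on the critical line $\Delta=1$. We extend their formula, with a new proof, to the window $\Delta=1+O(1/N)$. We then obtain the previously unknown constants in the disordered phase, in the antiferroelectric phase and on the line $\Delta=-1$, and we correct the published constant in the ferroelectric phase. For $|\Delta|>1$ the relative error is exponentially small, whereas for $\Delta=-1$ it is asymptotic to $-1/(24\ln^2N)$. The proofs compare the Izergin-Korepin determinant with exactly solvable Hankel determinants.
\end{abstract}
\maketitle

\section{Introduction and summary of results}

A configuration of the six-vertex model is an orientation of the edges of the $N\times N$ square grid with two incoming and two outgoing arrows at each vertex. Under {\it domain wall boundary conditions} the external vertical arrows point inward and the external horizontal arrows point outward. The six vertex types carry the usual weights $a,a,b,b,c,c>0$, and the partition function $Z_N$ is the sum, over all configurations, of the product of the vertex weights.

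The phase is determined by $\Delta=(a^2+b^2-c^2)/(2ab)$. It is ferroelectric (F) for $\Delta>1$, disordered (D) for $|\Delta|<1$ and antiferroelectric (AF) for $\Delta<-1$. Up to a common factor and the symmetry $a\leftrightarrow b$, the weights with $\Delta\ne1$ are
\begin{align*}
&\text{(F)}&&a=\sinh(t-\ga),&&b=\sinh(t+\ga),&&c=\sinh2\ga,&&0<\ga<t,\\
&\text{(AF)}&&a=\sinh(\ga-t),&&b=\sinh(\ga+t),&&c=\sinh2\ga,&&|t|<\ga,\\
&\text{(D)}&&a=\sin(\ga-t),&&b=\sin(\ga+t),&&c=\sin2\ga,&&|t|<\ga<\pi/2,\\
&\text{(AF-D)}&&a=\ga-t,&&b=\ga+t,&&c=2\ga,&&|t|<\ga=1.
\end{align*}
In each case the Izergin-Korepin formula \cite{K,I} reads
\begin{equation}\label{IK}
Z_N=\frac{(ab)^{N^2}\tau_N}{\prod_{k=0}^{N-1}(k!)^2},\qquad \tau_N=\det\big(\varphi^{(i+j-2)}(t)\big)_{i,j=1}^N,\qquad\varphi=\frac c{ab}.
\end{equation}
On and near the line $\Delta=1$ we write
\begin{equation}\label{win}
a=\frac{\sinh\ep(\al-1)}{2\ep},\quad b=\frac{\sinh\ep(\al+1)}{2\ep},\quad c=\frac{\sinh2\ep}{2\ep},\qquad\al>1,
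\end{equation}
so that $\Delta=\cosh2\ep$. Positive $\ep$ gives (F), small imaginary $\ep$ gives (D), and $\ep=0$ is the critical line. There the form of the asymptotics is due to Bleher and Liechty, and the constant to Bleher and Bothner.

\begin{theo}[see \cite{BL2,BB2}]\label{old}
For $\ep=0$, as $N\to\infty$,
\[
Z_N=e^{c_0}\,b^{N^2}e^{-\zeta(3/2)\sqrt{N(\al-1)/2\pi}}\,\big(N(\al-1)\big)^{1/4}\big(1+O(N^{-1/2})\big),
\]
where $c_0=\frac14\ln2+\frac12\ln\pi+\frac1{4\pi}\sum_{n\ge1}\big[-\frac\pi n+\sum_{m\ge1}\frac1{(m+n)\sqrt{mn}}\big]$.
\end{theo}

The other four regions were analyzed in \cite{BF,BL1,BL3,BB1}, following predictions of Zinn-Justin \cite{Z}. In (D), (AF) and (AF-D) those papers give $Z_N$ up to a positive factor independent of $N$ and $t$, and \cite{BB2} lists all three factors as unknown. To our knowledge they have remained unknown, apart from the values of $\ga$ at which $Z_N$ has a product formula. The regimes $\Delta\to1$ are singled out for further study in \cite{GL}.

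Our first result extends Theorem \ref{old} to both sides of the critical line. Write $\hat h(k)=\int_\R h(y)e^{-iky}dy$ and, for $\xi\in\R$, put
\begin{gather*}
g(x)=\frac{1-e^{-2x}}x,\qquad A(\xi)=\frac1{2\pi}\int_\R\ln\big[y^2g(\xi+y^2)\big]dy,\qquad\Phi(\xi)=\int_0^1A(\xi v)\frac{dv}{\sqrt v},\\
h_\xi(y)=\ln\big[(1+y^2)g(\xi+y^2)\big],\qquad E(\xi)=\frac1{2\pi}\int_0^\infty\Big(e^{-k}+\frac k{4\pi}\hat h_\xi(k)\Big)\hat h_\xi(k)\,dk.
\end{gather*}

\begin{theo}\label{thW}
Take the weights \eqref{win} and set $\xi=N\ep^2(\al-1)$. As $N\to\infty$,
\[
Z_N=\sqrt{\frac\pi2}\,e^{E(\xi)}\,b^{N^2}e^{\Phi(\xi)\sqrt{N(\al-1)}}\,\big(N(\al-1)\big)^{1/4}\big(1+o(1)\big),
\]
uniformly for $(\al,\xi)$ in compact subsets of $(1,\infty)\times\R$. For $\xi\ge0$ the error is $O(N^{-1/2})$.
\end{theo}

The proof does not use Theorem \ref{old}. Since $\Phi(0)=-\zeta(3/2)/\sqrt{2\pi}$, comparison of the two statements shows that $c_0=\frac12\ln\frac\pi2+E(0)$.

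For the remaining regions let $\om=\frac\pi2(1+\frac t\ga)\in(0,\pi)$. Set $\mu=\frac\pi{2\ga}$ in (D) and $\mu=\infty$ in (AF-D), and define
\[
\kappa=\frac1{12}-\frac1{6\mu(\mu-1)},\qquad u(k)=\coth\frac k{2\mu}-\coth\frac k{2(\mu-1)},
\]
with $u(k)=2/k$ for $\mu=\infty$.

\begin{theo}\label{thD}
In {\rm(D)} and {\rm(AF-D)}, as $N\to\infty$,
\[
Z_N=CF^{N^2}N^\kappa(1+R_N),\qquad F=\frac{\pi ab}{2\ga\sin\om},
\]
where
\begin{equation}\label{CD}
C=(2\sin\om)^\kappa\exp\int_0^\infty\left[\frac{u(k)^2}4-\frac1{4\sinh^2(k/2)}-\kappa e^{-k}\right]\frac{dk}k.
\end{equation}
In {\rm(D)}, $R_N=O(N^{-\min(\nu,1)})$ with $\nu=8\ga/(\pi-2\ga)$, and $|R_N|\asymp N^{-\nu}$ when $\nu<1$. In {\rm(AF-D)},
\[
C=e^{-\zeta'(-1)}\Big(2\cos\frac{\pi t}2\Big)^{1/12},\qquad R_N=-\frac1{24\ln^2N}+O\Big(\frac{\ln\ln N}{\ln^3N}\Big).
\]
\end{theo}

\begin{theo}\label{thAF}
Let $\vartheta_1,\vartheta_4$ be the Jacobi theta functions with nome $e^{-\pi^2/2\ga}$. For fixed $t,\ga$ there is $\delta>0$ such that, as $N\to\infty$,
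\begin{align*}
&{\rm(AF)}&Z_N&=\frac{\sqrt{\pi/2\ga}\;e^{\ga/2}}{\prod_{l\ge1}(1-e^{-4\ga l})}\left(\frac{\pi ab\,\vartheta_1'(0)}{2\ga\,\vartheta_1(\om)}\right)^{N^2}\vartheta_4(N\om)\big(1+O(e^{-\delta N})\big),\\
&{\rm(F)}&Z_N&=\prod_{l\ge1}(1-e^{-4\ga l})\;b^{N^2}e^{N(\ga-t)}\big(1+O(e^{-\delta N})\big).
\end{align*}
\end{theo}

\begin{rem}
At $\ga=\pi/4$, formula \eqref{CD} gives $C=1$, as it must, since there $Z_N=1$. At $\ga=\pi/3$, $t=0$, it gives $C=0.77467\ldots$, the known constant in the asymptotics of the number of alternating sign matrices. In (AF) the error term of \cite{BL3} was $O(N^{-1})$.

Two of our statements disagree with the literature. In (F), the constant $1-e^{-4\ga}$ given in \cite{BL1} is only the first factor of the correct product. In (AF-D), the error term $O(N^{-1})$ given in \cite{BB1} is incompatible with Theorem \ref{thD}.
\end{rem}

These theorems give the constant factor at every point of the phase diagram. We do not treat a window around $\Delta=-1$, we obtain no rate in Theorem \ref{thW} for $\xi<0$, and we do not claim that the bound on $R_N$ is optimal for $\nu\ge1$.

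In each region we write $Z_N$ as an explicit Hankel determinant times a multiplicative average over an orthogonal polynomial ensemble. Fredholm determinant representations of $Z_N$ with classical kernels appear in \cite{S,CP}. Comparison with a solvable weight is used in \cite{BL1} for (F), and in \cite{LZ} for ratios of partition functions. Our reference determinant in (AF) is the elliptic solution of the Toda equation noticed in \cite{Z}; see also \cite{Zh}. In (D) and (AF-D) we replace the Meixner-Pollaczek kernel by the kernel of a finite Blaschke product, to which B\"ottcher's form \cite{Bo} of the Borodin-Okounkov identity \cite{BO} applies. In the window we estimate the norms of the orthogonal polynomials variationally, with Szeg\H o's extremal function as trial function, and we fix the constant by matching with (F).

Section \ref{sref} introduces the reference ensembles, and Section \ref{ssat} proves Theorem \ref{thAF}. Sections \ref{sMP} and \ref{sSz} prove Theorem \ref{thD}, and Sections \ref{snorm} and \ref{sW} prove Theorem \ref{thW}. Throughout, $\lesssim$ and $\asymp$ denote bounds up to constant factors, and $\delta$ is a small positive constant that may change from line to line.

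\section{Reference ensembles}\label{sref}

Suppose that $\varphi_0(t)=\int e^{tx}dm_0(x)$ and $\varphi(t)=\int e^{tx}f(x)\,dm_0(x)$. By Heine's formula, the ratio of the Hankel determinants of $\varphi$ and $\varphi_0$ is
\begin{equation}\label{heine}
\E\prod_{j=1}^Nf(x_j)=\det\big(I+(f-1)K_N\big).
\end{equation}
Here $\{x_j\}$ is the $N$-point orthogonal polynomial ensemble with weight $e^{tx}dm_0$. It is determinantal, and its kernel $K_N$ is the orthogonal projection onto the polynomials of degree less than $N$.

\begin{prop}\label{pref}
The following identities hold, with $F$ as in Theorem \ref{thD}.
\begin{enumerate}
\item In {\rm(F)}, for the weight $e^{-2(t-\ga)l}$ on $\{1,2,\dots\}$,
\[Z_N=b^{N^2}e^{N(\ga-t)}\,\E\prod_j(1-e^{-4\ga l_j}).\]
\item In {\rm(AF)}, for the weight $e^{2tl}/\cosh2\ga l$ on $\mathbb Z$,
\[Z_N=\left(\frac{\pi ab\,\vartheta_1'(0)}{2\ga\,\vartheta_1(\om)}\right)^{N^2}\frac{\vartheta_4(N\om)}{\vartheta_4(0)}\,\E\prod_j(1+e^{-4\ga|l_j|}).\]
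\item In {\rm(D)} and {\rm(AF-D)}, for the weight $w_0(x)=e^{(2\om-\pi)x}/(2\cosh\pi x)$ on $\R$, we have $Z_N=F^{N^2}\E\prod_jf(x_j)$, where
\begin{equation}\label{f}
f(x)=(1+e^{-2\pi|x|})\,\frac{1-e^{-2\pi(\mu-1)|x|}}{1-e^{-2\pi\mu|x|}}
\end{equation}
and the fraction is $1$ for $\mu=\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\phi=\vartheta_1'(0)\vartheta_4/(\vartheta_4(0)\vartheta_1)$. The determinant formula of Frobenius \cite{Fr} states that
\[
\det\big(\phi(u_i+v_j)\big)=\vartheta_1'(0)^N\,\frac{\vartheta_4\big(\sum_i(u_i+v_i)\big)}{\vartheta_4(0)}\,\frac{\prod_{i<j}\vartheta_1(u_i-u_j)\vartheta_1(v_i-v_j)}{\prod_{i,j}\vartheta_1(u_i+v_j)}.
\]
Divide by the two Vandermonde determinants and let $u_i\to\om$, $v_j\to0$. This gives
\begin{equation}\label{frob}
\frac{\det\big(\phi^{(i+j-2)}(\om)\big)}{\prod_{k<N}(k!)^2}=\left(\frac{\vartheta_1'(0)}{\vartheta_1(\om)}\right)^{N^2}\frac{\vartheta_4(N\om)}{\vartheta_4(0)}.
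\end{equation}
In the same way, Cauchy's determinant shows that for $\phi=1/\sin$ and $\phi=1/\sinh$ the left side equals $\phi^{N^2}$.

In (F), $\varphi=2\sum_{l\ge1}e^{-2(t-\ga)l}(1-e^{-4\ga l})$ and $\varphi_0=e^{\ga-t}/\sinh(t-\ga)$. The factor $e^{\ga-t}$ multiplies the Hankel determinant by $e^{N(\ga-t)}$.

In (AF), $\varphi=2\sum_le^{2tl-2\ga|l|}$, and Poisson summation gives
\[
\varphi_0=\sum_{l\in\mathbb Z}\frac{e^{2tl}}{\cosh2\ga l}=\frac\pi{2\ga}\sum_{m\in\mathbb Z}\frac1{\sin(\om+i\pi^2m/2\ga)}=\frac\pi{2\ga}\phi(\om).
\]
The last equality holds because both sides have antiperiod $\pi$, period $i\pi^2/2\ga$, and the same poles and residues.

In (D), $\varphi=\int_\R e^{tx}\frac{\sinh(\pi/2-\ga)x}{\sinh(\pi x/2)}dx$, and in (AF-D), $\varphi=\int_\R e^{tx-|x|}dx$. After rescaling $x$, both equal $\frac\pi\ga\int fw_0\,dx$, and $\varphi_0=\frac\pi\ga\int w_0\,dx=\pi/(2\ga\sin\om)$.

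In all three cases, now combine \eqref{IK} and \eqref{heine}.
\end{proof}

\section{Saturation near the origin - proof of Theorem \ref{thAF}}\label{ssat}

\begin{prop}\label{psat}
Let $w$ be a positive weight on an infinite subset of $\mathbb Z$ with $\sum w(l)e^{2\beta|l|}<\infty$, $\beta>0$, and let $\mathcal X$ be its $N$-point ensemble. With $r=\tanh(\pi^2/4\beta)$, we have $\mathbb P(l\notin\mathcal X)\lesssim r^{2N}/w(l)$ uniformly in $l$ and $N$.
\end{prop}

\begin{proof}
Let $d(\cdot)$ be the distance in $\ell^2(w)$ to the polynomials of degree less than $N$. Then $\mathbb P(l\notin\mathcal X)=d(\mathbf 1_l)^2/w(l)$.

The function $k(z)=\frac{4\beta}\pi\operatorname{artanh}z$ maps the unit disc onto the strip $|\Im k|<\beta$. Hence $e^{ik(z)x}=\sum_nz^np_n(x)$ is a bounded analytic function of $z$ with values in $\ell^2(w)$. It follows that $\|p_n\|\lesssim1$, and $p_n$ is a polynomial of degree at most $n$ because $k(0)=0$. The interval $-\pi\le k\le\pi$ corresponds to $-r\le z\le r$, so $d(e^{ikx})\lesssim r^N$ there. Finally, $\mathbf 1_l(x)=\frac1{2\pi}\int_{-\pi}^\pi e^{ik(x-l)}dk$ for integer $x$.
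\end{proof}

Let $f(l)$ denote $1-e^{-4\ga l}$ in (F) and $1+e^{-4\ga|l|}$ in (AF). In both cases $|\ln f(l)|\lesssim e^{-4\ga|l|}$, and $1/w(l)$ grows at most exponentially. Therefore
\[
\Big|\E\prod_{l\in\mathcal X}f(l)-\prod_lf(l)\Big|\lesssim\sum_l\mathbb P(l\notin\mathcal X)e^{-4\ga|l|}\lesssim\sum_l\min\Big(1,\frac{r^{2N}}{w(l)}\Big)e^{-4\ga|l|}\lesssim e^{-\delta N}.
\]
By Proposition \ref{pref}, this proves the theorem in (F). In (AF) the constant is $2\prod_{l\ge1}(1+e^{-4\ga l})^2/\vartheta_4(0)$. Poisson summation and the triple product identity give
\[
\vartheta_4(0)=\sqrt{\frac{2\ga}\pi}\sum_{n\in\mathbb Z}e^{-2\ga(n+1/2)^2}=2\sqrt{\frac{2\ga}\pi}\,e^{-\ga/2}\prod_{l\ge1}(1-e^{-4\ga l})(1+e^{-4\ga l})^2,
\]
which completes the proof.\qed

\section{Approximation of the Meixner-Pollaczek kernel}\label{sMP}

In this section and the next, $f$ is given by \eqref{f}. It is bounded away from zero, and $f-1$ decays exponentially.

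\subsection{Asymptotics of the polynomials}
The Meixner-Pollaczek polynomials \cite[\S9.7]{KLS} with parameter $\frac12$ are defined by
\[
\sum_nP_n(x)z^n=(1-e^{i\om}z)^{-1/2+ix}(1-e^{-i\om}z)^{-1/2-ix}.
\]
The functions $\psi_n=\sqrt{2\sin\om\,w_0}\,P_n$ are orthonormal in $L^2(\R)$, and
\begin{equation}\label{CDf}
K_n(x,y)=\sum_{j<n}\psi_j(x)\psi_j(y)=\frac n{2\sin\om}\,\frac{\psi_n(x)\psi_{n-1}(y)-\psi_{n-1}(x)\psi_n(y)}{x-y}.
\end{equation}
Put $e_L(x)=\exp\big(iLx+i\arg\Gamma(\frac12-ix)\big)$, $L_n=\ln(2n\sin\om)$ and $\chi_n=n\om+\frac\om2-\frac\pi4$.

\begin{prop}\label{pMP}
Uniformly for $|x|\le n^{1/4}$,
\[
\psi_n(x)=\sqrt{\frac2{\pi n}}\,\Re\big(e^{-i\chi_n}e_{L_n}(x)\big)+O\big((1+|x|)^3n^{-3/2}\big).
\]
\end{prop}

\begin{proof}
In Cauchy's formula for $P_n$, wrap the contour around the cuts $z=e^{\pm i\om}(1+w)$, $w\ge0$. With $\sigma=\frac12-ix$ and $\beta=e^{i(\om-\pi/2)}/(2\sin\om)$ this yields
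\[
\psi_n=\frac{\sqrt{2\cosh\pi x}}\pi\Re\big[e^{-i\chi_n}(2\sin\om)^{ix}I_n\big],\qquad I_n=\int_0^\infty\frac{w^{\sigma-1}(1+\beta w)^{-\sigma}}{(1+w)^{n+1}}\,dw.
\]
If $(1+\beta w)^{-\sigma}$ is replaced by $1$, the integral becomes
\[\Gamma(\sigma)\Gamma(n+1-\sigma)/n!=\Gamma(\sigma)n^{-\sigma}\big(1+O(|\sigma|^2/n)\big).\]
Since $|\Gamma(\sigma)|^2=\pi/\cosh\pi x$, this gives the main term.

To bound the difference, set $\eta=1/(1+|x|)$ and rotate the path to the ray $\arg w=-\operatorname{sgn}(x)(\frac\pi2-\eta)$. This is allowed because $|\arg\beta|<\frac\pi2$. On the ray, with $v=|w|$,
\begin{gather*}
|w^{-ix}|\lesssim e^{-\pi|x|/2},\qquad|1+w|\ge1+v\sin\eta\ge(1+v)^{\sin\eta},\\
|(1+\beta w)^{-\sigma}-1|\lesssim|\sigma|v(1+v)^{O(|\sigma|)}.
\end{gather*}
For $|x|\le n^{1/4}$ and large $n$, the difference is therefore
\[
\lesssim|\sigma|e^{-\pi|x|/2}\int_0^\infty v^{1/2}(1+v)^{-n\eta/2}dv\lesssim(1+|x|)^{5/2}e^{-\pi|x|/2}n^{-3/2}.\qedhere
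\]
\end{proof}

\subsection{Passage to a model space}
Let $H^2$ be the Hardy space of the upper half-plane and $M=\lfloor2N\sin\om\rfloor$. Let $V$ be the orthogonal projection onto $H^2\ominus BH^2$, where
\begin{equation}\label{B}
B(x)=\prod_{j=0}^{M-1}\frac{j+\frac12+ix}{j+\frac12-ix}=\frac{\Gamma(M+\frac12+ix)\,\Gamma(\frac12-ix)}{\Gamma(M+\frac12-ix)\,\Gamma(\frac12+ix)}.
\end{equation}
Determinants and inverses of compressions such as $VfV$ are taken on the range of the projection.

\begin{prop}\label{pmodel}
$\det\big(I+(f-1)K_N\big)=\det(VfV)\big(1+O(N^{-1})\big)$.
\end{prop}

\begin{proof}
Choose $\varrho(x)=1/\cosh\delta x$ so that $f_1=(f-1)/\varrho^2$ is bounded, and let $\|K\|_*$ be the trace norm of $\varrho K\varrho$. Define
\[
S_L(x,y)=\frac{\Im\big(e_L(x)\overline{e_L(y)}\big)}{\pi(x-y)},\qquad\text{so that}\qquad\partial_LS_L=\frac1\pi\Re\big(e_L(x)\overline{e_L(y)}\big).
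\]
The remainder in Proposition \ref{pMP} is $O(n^{-3/2})$ in $L^2(\varrho^2dx)$; on $|x|>n^{1/4}$ use $\|\psi_n\|_2=1$. Also $\|\varrho(e_L-e_{L'})\|_2\lesssim|L-L'|$. Hence, up to $O(n^{-2})$ in the norm $\|\cdot\|_*$,
\[
(K_{n+1}-S_{L_{n+1}})-(K_n-S_{L_n})=\frac1{\pi n}\Re\big(e^{-2i\chi_n}e_{L_n}(x)e_{L_n}(y)\big).
\]
Because $e^{2i\om}\ne1$, summation by parts shows that the sum of these increments over $n\ge N$ converges and has norm $O(N^{-1})$. By \eqref{CDf} and Proposition \ref{pMP}, $K_n-S_{L_n}\to0$ pointwise off the diagonal. Thus $\|K_N-S_{L_N}\|_*\lesssim N^{-1}$. Clearly $\|S_{L_N}-S_{\ln M}\|_*\lesssim N^{-1}$ as well.

The kernel of $V$ is $(B(x)\overline{B(y)}-1)/(2\pi i(x-y))$. On $\R$ we have $B=U^2$, where $U=e_{\ln M}e^{ir}$ and $r(x)=\arg\Gamma(M+\frac12+ix)-x\ln M$. So the projection $\tilde V=\bar UVU$ has kernel $\Im(U(x)\overline{U(y)})/(\pi(x-y))$. Up to unimodular multipliers, $\tilde V-S_{\ln M}$ is a linear combination of the kernels
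\[\frac{e^{\pm ir(x)}-e^{\pm ir(y)}}{x-y}.\]
By Stirling's formula, $r',r'',r'''=O((1+x^2)/M)$. The trace norm of a kernel $k$ is $\lesssim\|(1+x^2-\partial_x^2)k\|_{L^2(\R^2)}$, since the inverse of $1+x^2-\partial_x^2$ is Hilbert-Schmidt. Hence $\|\tilde V-S_{\ln M}\|_*\lesssim N^{-1}$, and so $\|K_N-\tilde V\|_*\lesssim N^{-1}$.

The two determinants in the statement equal $\det(I+f_1\varrho K_N\varrho)$ and $\det(I+f_1\varrho\tilde V\varrho)$. The operator
\[(I+f_1\varrho\tilde V\varrho)^{-1}=I-f_1\varrho\tilde V(\tilde Vf\tilde V)^{-1}\tilde V\varrho\]
is bounded uniformly in $N$, because $\inf f>0$. Their ratio is therefore $1+O(N^{-1})$.
\end{proof}

\section{The Szeg\H o asymptotics - proof of Theorem \ref{thD}}\label{sSz}

\subsection{An exact formula}
Let $h=\ln f$. For $\lambda>0$ the Fourier transform of $\ln(1-e^{-\lambda|x|})$ is $\lambda k^{-2}-\frac\pi k\coth\frac{\pi k}\lambda$. Consequently
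\begin{equation}\label{hhat}
\hat h(k)=\frac\pi k\Big(u(k)-\frac1{\sinh(k/2)}\Big),\qquad\hat h(0)=\pi\kappa,\qquad|\hat h(k)|\lesssim\frac1{1+k^2}.
\end{equation}
Put $h_+(z)=\frac1{2\pi}\int_0^\infty\hat h(k)e^{ikz}dk$, $h_-=\overline{h_+}$ on $\R$, and $f_\pm=e^{h_\pm}$. Then $f=f_+f_-$, and $f_+^{\pm1}$ are bounded and analytic in the upper half-plane. Let $P$ be the orthogonal projection of $L^2(\R)$ onto $H^2$, let $Q=I-P$, and set $\cH=QB(f_+/f_-)P$. The next identity is the half-plane version of \cite[Theorem 1.1]{Bo}. We include its short proof.

\begin{prop}\label{pBO}
We have
\[
\det(VfV)=\exp\left[\int_0^\infty\Big(\frac{\hat h(k)(1-e^{-Mk})}{2\pi\sinh(k/2)}+\frac{k\hat h(k)^2}{4\pi^2}\Big)dk\right]\det(I-\cH^*\cH).
\]
\end{prop}

\begin{proof}
Write $T(\cdot)$ for Toeplitz operators on $H^2$, and let
\[Y=T(f_+^{-1})T(f)T(f_-^{-1})=e^{-T(h_+)}e^{T(h_-)}e^{T(h_+)}e^{-T(h_-)}.\]
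The commutator $[T(h_-),T(h_+)]=Ph_+Qh_-P$ is nonnegative with trace $\frac1{4\pi^2}\int_0^\infty k\hat h^2dk$. By the Helton-Howe-Pincus formula \cite{HH}, $\det Y$ is the exponential of this trace.

The space $BH^2$ is invariant under $T(f_+^{-1})$, and the reproducing kernels at the zeros of $B$ are eigenvectors of its adjoint $T(f_-^{-1})$. Therefore
\[\det(VYV)=\det(VfV)\prod_{j<M}\big|f_+\big(i(j+\tfrac12)\big)\big|^{-2}.\]
The identity $\ln|f_+(iy)|^2=\frac1\pi\int_0^\infty\hat h(k)e^{-ky}dk$ turns this product into the first term of the integral.

Finally, $Y^{-1}=T(f_-/f_+)T(f_+/f_-)=I-P(f_-/f_+)Q(f_+/f_-)P$. Its compression to $BH^2$ is unitarily equivalent to $I-\cH^*\cH$. Jacobi's identity for complementary minors gives $\det(VYV)=\det Y\cdot\det(I-\cH^*\cH)$.
\end{proof}

We have $\int_0^\infty e^{-k}(1-e^{-Mk})\frac{dk}k=\ln(M+1)$, and the function $\frac{\hat h}{2\pi\sinh(k/2)}-\frac{\kappa e^{-k}}k$ is bounded. By \eqref{hhat},
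\[
\frac{\hat h}{2\pi\sinh(k/2)}+\frac{k\hat h^2}{4\pi^2}=\frac1{4k}\Big(u^2-\frac1{\sinh^2(k/2)}\Big).
\]
Propositions \ref{pref}, \ref{pmodel} and \ref{pBO} now give, with $C$ as in \eqref{CD},
\begin{equation}\label{main}
Z_N=CF^{N^2}N^\kappa\det(I-\cH^*\cH)\big(1+O(N^{-1})\big).
\end{equation}
For $\mu=\infty$ and $0<\sigma<2$ we have $\int_0^\infty k^{\sigma-1}\big(\frac1{4\sinh^2(k/2)}-\frac1{k^2}\big)dk=\Gamma(\sigma)\zeta(\sigma-1)$. In this case the integral in \eqref{CD} therefore equals
\[-\lim_{\sigma\to0}\Gamma(\sigma)\big(\zeta(\sigma-1)+\tfrac1{12}\big)=-\zeta'(-1).\]

\subsection{Evaluation of the remainder}
Since $f_+/f_-=f_+^2/f$ and $QBf_+^2P=0$, the Hilbert-Schmidt norm of $\cH$ is given by
\[
\|\cH\|_2^2=\frac1{4\pi^2}\int_0^\infty k|J(k)|^2dk,\qquad J(k)=\int_\R Bf_+^2\Big(\frac1f-1\Big)e^{ikx}dx.
\]
Moreover $\det(I-\cH^*\cH)=1-\|\cH\|_2^2+O(\|\cH\|_2^4)$ as $\|\cH\|_2\to0$. By \eqref{B} and Stirling's formula, for $0\le y\le\frac38$,
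\[
|B(x+iy)|\lesssim(1+|x|)M^{-2y},\qquad B(iy)=M^{-2y}e^{O(y)}.
\]

In (D),
\[\frac1f=\frac{\sinh\pi\mu x}{2\cosh\pi x\,\sinh\pi(\mu-1)x},\]
and $1/f-1$ decays exponentially as $\Re x\to\pm\infty$. The poles in $0\le\Im x<\frac12$ lie at positive multiples of $i\nu/4=i/(\mu-1)$.

If $\nu>1$, move the contour to $\Im x=\frac14$. This gives $|J(k)|\lesssim M^{-1/2}e^{-k/4}$, so $\|\cH\|_2^2\lesssim N^{-1}$. If $\nu\le1$, move it to $\Im x=3\nu/8$. One simple pole is crossed, and its residue does not vanish because $\sin\frac{\pi\mu\nu}4=-\sin\frac{\pi\nu}4\ne0$. Hence $|J(k)|\asymp M^{-\nu/2}e^{-\nu k/4}$ for large $M$, and $\|\cH\|_2^2\asymp N^{-\nu}$.

In (AF-D), $1/f-1=-1/(1+e^{\pm2\pi x})$ for $\pm x>0$. Move each half-line to height $\frac14$. The two vertical segments combine, and
\[
J(k)=-\int_0^{1/4}B(iy)f_+(iy)^2\tan(\pi y)e^{-ky}dy+O(M^{-1/2}e^{-k/4}).
\]
By \eqref{hhat}, $f_+(iy)^2=2+O(y\ln\frac1y)$. With $L=\ln M$, the integral is therefore $2\pi(k+2L)^{-2}(1+O(\frac{\ln L}L))$, uniformly in $k\ge0$. It follows that
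\[
\|\cH\|_2^2=\Big(1+O\Big(\frac{\ln L}L\Big)\Big)\int_0^\infty\frac{k\,dk}{(k+2L)^4}=\frac1{24L^2}+O\Big(\frac{\ln L}{L^3}\Big).
\]
Together with \eqref{main}, these estimates prove Theorem \ref{thD}.\qed

\section{Asymptotics of the norms near the line $\Delta=1$}\label{snorm}

\subsection{A M\"obius flow}
Take the weights \eqref{win}, with $\al$ in a compact subset of $(1,\infty)$. Put $s=\al-1$, $S(y)=\sinh(\ep y)/\ep$ and $\vs=S(s)$. For imaginary $\ep$ assume $|\ep|(s+4)<1$. By homogeneity and analyticity, \eqref{IK} holds for the weights $2a,2b,2c$, with derivatives in $\al$ and
\[\varphi=\frac{S(2)}{S(s)S(s+2)}=\int_0^2\frac{d\sigma}{S(s+\sigma)^2}.\]
Let $dm=xe^{-sx}dm_0$. Here $dm_0$ is $2\ep\sum_{l\ge1}\delta_{2\ep l}$ for $\ep>0$, Lebesgue measure on $(0,\infty)$ for $\ep=0$, and $dx/(1-e^{-\pi x/|\ep|})$ on $\R$ for imaginary $\ep$. The measure $dm$ is positive, and $\int e^{-\zeta x}dm=S(s+\zeta)^{-2}$ for $\zeta$ near $[0,2]$. Since $g(x)=\int_0^2e^{-\sigma x}d\sigma$, $\tau_N$ is the moment determinant of $g\,dm$.

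Set $z(\zeta)=S(\zeta)/S(\zeta+s)$ and $v(z)=(2\cosh\ep s-z-z^{-1})/\vs$. The addition formulae give
\[
\frac{dz}{d\zeta}=-zv(z),\qquad\frac{z'(\zeta_1)z'(\zeta_2)}{(1-z(\zeta_1)z(\zeta_2))^2}=\frac1{S(s+\zeta_1+\zeta_2)^2}.
\]
They also give $z(\zeta+\sigma)=M_\sigma z(\zeta)$, where
\begin{equation}\label{mob}
M_\sigma z=\frac{S(s-\sigma)z+S(\sigma)}{S(s+\sigma)-S(\sigma)z},\qquad1-|M_\sigma z|^2=\frac{\vs^2S(2\sigma)v(z)}{|S(s+\sigma)-S(\sigma)z|^2}\quad(|z|=1).
\end{equation}
For $0\le\sigma\le2$ the pole of $M_\sigma$ lies outside the closed unit disc.

Define polynomials $\pi_j$ by $e^{-\zeta x}=\sum_{j\ge1}\pi_j(x)z(\zeta)^{j-1}z'(\zeta)$. Then $\pi_j$ has leading term $\vs^j(-x)^{j-1}/(j-1)!$, and the identity for $S(s+\zeta_1+\zeta_2)^{-2}$ shows that $\int\pi_i\pi_j\,dm=j\delta_{ij}$. Since $\tau_N$ is the product of the squared norms of the monic orthogonal polynomials for $g\,dm$, we obtain
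\begin{equation}\label{prod}
Z_N=b^{N^2}\prod_{n=1}^N\frac{D_n}\vs,\qquad D_n=\min_{w\in\operatorname{span}(\pi_1,\dots,\pi_{n-1})}\int|\pi_n+w|^2g\,dm.
\end{equation}

To a polynomial $q=\sum q_j\pi_j$ associate $q^\sharp(z)=\sum q_jz^j$. Write $\cD=z\frac d{dz}$, and let $\av\cdot$ denote the mean over $z=e^{i\theta}$, $|\theta|\le\pi$. By orthogonality and analytic continuation, $\int qe^{-\zeta x}dm=\frac d{d\zeta}q^\sharp(z(\zeta))$. Replacing $\zeta$ by $\zeta+\sigma$ and expanding in powers of $z(\zeta)$, we find
\begin{equation}\label{form}
\int q\bar w\,e^{-\sigma x}dm=\av{\overline{\cD w^\sharp}\;q^\sharp\circ M_\sigma},\qquad0\le\sigma\le2.
\end{equation}
Finally, for real $n\ge0$ and $|z|=1$, put
\[
X=nv(z),\qquad H=\ln g(X)=\sum_{k\in\mathbb Z}H_kz^k,\qquad\cE(n)=\frac12\sum_{k\ge1}kH_k^2.
\]

\begin{prop}\label{pnorm}
Fix $U>0$. As $n\to\infty$, uniformly for $-U/n\le\ep^2\le1$,
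\[
\ln(D_n/n)=H_0+\cE(n)-\cE(n-1)+O(n^{-3/2}).
\]
\end{prop}

The rest of this section is the proof. We use the scales
\[\rho=|\Re\theta|+n^{-1/2}+|\ep|,\qquad\beta=(n\rho)^{-1}.\]
Note that $\av\beta\lesssim n^{-1}\ln n$ and $\av{\beta^2}\lesssim n^{-3/2}$.

\subsection{The trial polynomial}
Fix a constant $K$ such that $X+K\ge1$ on the unit circle. There $X+K\asymp n\rho^2\asymp1/g(X)$, and
\[X+K=\frac n{\vs\lambda}(1-\lambda z)(1-\lambda/z),\qquad\delta<\lambda<1.\]
In a region $|\Im\theta|\le\delta\rho$ we have $|1-\lambda/z|\asymp\rho$, and $X+K$ stays in a narrow sector free of zeros of $g$. So $\tilde H=\ln[(X+K)g(X)]$ is analytic and $O(1/(n\rho^2))$ in this region. In particular $e^{H_0}\asymp1/n$.

Let $\ell=\sum_{k<0}H_kz^k=-\ln(1-\lambda/z)+\tilde\ell$. The function $\tilde\ell$ is the Cauchy integral of $\tilde H$ over the inner boundary of the region, on which $\tilde H$ has $L^1$ norm $O(n^{-1/2})$. After halving $\delta$ we get $|\tilde\ell|\lesssim n^{-1/2}/\rho\lesssim1$. Put $p=e^{-\ell}=\sum_{k\le0}p_kz^k$. After halving $\delta$ again, Cauchy's estimates give
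\begin{equation}\label{pest}
|p|\asymp\rho,\qquad|\cD\ell|\lesssim\rho^{-1},\qquad|\cD^2\ell|\lesssim\rho^{-2},\qquad|p_k|\lesssim e^{-\delta|k|/\sqrt n}.
\end{equation}
On the circle, $g(X)p=e^{H_0+\bar\ell}$ and $g(X)|p|^2=e^{H_0}$.

Our trial polynomial is $q=\sum_{j=1}^np_{j-n}\pi_j$; note that $p_0=1$. By \eqref{pest}, the function $q^\sharp(w)-w^np(w)$ and its derivative are $O(e^{-\delta\sqrt n})$ for $\big||w|-1\big|\le n^{-2/3}$. Also $|q^\sharp(w)|\lesssim n(|w|^{n/2}+e^{-\delta\sqrt n})$ for $|w|\le1+O(1/n)$.

\subsection{The upper bound}
We expand $G(z)=\int_0^2q^\sharp(M_\sigma z)\,d\sigma$ for $|z|=1$. Put $T=\sigma n\rho^2$. By \eqref{mob}, both $|M_\sigma z|^n$ and $e^{-\sigma X}$ are $\lesssim e^{-\delta T}$. So the range $T>n^{1/10}$ contributes $O(n^{-10})$.

Let $T\le n^{1/10}$ and write $M_\sigma z=ze^{-y}$, so that $\partial_\sigma y=v(M_\sigma z)$. Within distance $\rho$ of $z$ in the logarithmic coordinate, $|\cD^iv|\lesssim\rho^{2-i}$ for $i=0,1,2$. Hence $|y|\lesssim\sigma\rho^2\le n^{-9/10}$, and
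\[
ny=\sigma X-\frac{\sigma^2}{2n}X\cD X+O(T^3\beta^2),\qquad\ell(ze^{-y})=\ell(z)-\frac{\sigma X}n\cD\ell+O(T^2\beta^2).
\]
The middle terms are $O(T^2\beta)$ and $O(T\beta)$, and so are small. Therefore
\[
q^\sharp(M_\sigma z)=z^npe^{-\sigma X}\Big[1+\frac{\sigma^2}{2n}X\cD X+\frac{\sigma X}n\cD\ell+O\big((1+T)^4\beta^2\big)\Big]+O(n^{-10}).
\]
Integrate over $\sigma$, using $\int_0^2e^{-\delta T}(1+T)^4d\sigma\lesssim(n\rho^2)^{-1}\asymp g(X)$. This gives
\begin{equation}\label{G}
G=z^ng(X)p\Big[1+\frac{g''(X)}{2ng(X)}X\cD X-\partial_nH\,\cD\ell+O(\beta^2)\Big],
\end{equation}
where $\partial_nH=Xg'(X)/(ng(X))$. Both middle terms are $O(\beta)$.

By \eqref{form}, $\int|q|^2g\,dm=\av{\overline{\cD q^\sharp}\,G}$. Up to a negligible error, $\cD q^\sharp=nz^np(1-\cD\ell/n)$, and $\cD\ell/n=O(\beta)$ has mean zero. The term with $g''$ also has mean zero, being the derivative of a periodic function. Finally, $-\av{\partial_nH\,\cD\ell}=\sum_{k\ge1}kH_k\partial_nH_k=\cE'(n)$. Thus
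\begin{equation}\label{up}
D_n\le\int|q|^2g\,dm=ne^{H_0}\big(1+\cE'(n)+O(n^{-3/2})\big).
\end{equation}

\subsection{The lower bound}
By \eqref{G}, $G=z^n(e^{H_0+\bar\ell}+R)$ with $R=\sum R_kz^k$ and $|R|\lesssim(n\rho)^{-2}$. The function $e^{\bar\ell}$ contains no negative powers of $z$, so for $j<n$ the coefficient of $z^j$ in $G$ is $R_{j-n}$. Put
\[\chi(y)=\min(1,(2-y)_+),\qquad r=\sum_{j\ge1}\chi(j/n)R_{j-n}\pi_j.\]
By \eqref{form}, $\int q\bar wg\,dm=\int r\bar w\,dm$ for all $w\in\operatorname{span}(\pi_1,\dots,\pi_{n-1})$. The Cauchy-Schwarz inequality and the bound $1/g(x)\le1+x+e^{-x}$ now give
\begin{equation}\label{low}
\int|q|^2g\,dm-D_n=\sup_w\frac{|\int r\bar w\,dm|^2}{\int|w|^2g\,dm}\le\int|r|^2(1+x+e^{-x})\,dm.
\end{equation}

We estimate the three terms. First, $\int|r|^2dm=\sum j|r_j|^2\le2n\av{|R|^2}$. This sum is the squared Dirichlet norm $\frac1\pi\int_{|z|<1}|(r^\sharp)'|^2$.

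Second, $M_1$ maps the unit disc injectively into a disc of radius $1+O(1/n)$, and $\deg r^\sharp\le2n$. So $r^\sharp\circ M_1$ has Dirichlet norm at most a constant times that of $r^\sharp$. By \eqref{form}, $\int|r|^2e^{-x}dm\lesssim n\av{|R|^2}$.

Third, differentiating \eqref{form} at $\sigma=0$ gives $\int x|r|^2dm=\av{v|\cD r^\sharp|^2}$. Here $|v|\lesssim|1-z|^2+|\ep|^2$. The coefficients of $\cD r^\sharp$ are $n\chi_1(j/n)R_{j-n}$, where $\chi_1(y)=y_+\chi(y)$ is bounded and Lipschitz. By Parseval's identity,
\[\av{|v||\cD r^\sharp|^2}\lesssim n^2\av{(|1-z|^2+n^{-2}+|\ep|^2)|R|^2}.\]
Altogether the right side of \eqref{low} is $\lesssim n^2\av{\rho^2|R|^2}\lesssim\av{\beta^2}\lesssim n^{-3/2}$. Since $ne^{H_0}\asymp1$, the right side of \eqref{up} is also an asymptotic formula for $D_n$.

It remains to replace $\cE'(n)$ by a difference. Let $\|\phi\|_{1/2}^2=\sum_{k\ge1}k|\phi_k|^2$, which is at most $\|\phi-\mathrm{const}\|_2\|\partial_\theta\phi\|_2$. Each of $\tilde H$, $n\partial_nH$ and $(n\partial_n)^2H$ is a constant plus $O(1/(n\rho^2))$, with $\theta$-derivative $O(1/(n\rho^3))$. So these three functions have bounded seminorm, and $\|H\|_{1/2}^2\lesssim\ln n$. Consequently $\cE'=O(n^{-1}\ln n)$ and $\cE''=O(n^{-2}\ln n)$. Taking logarithms proves Proposition \ref{pnorm}.\qed

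\section{Proof of Theorem \ref{thW}}\label{sW}

\subsection{Summation of the norms}
Put $\hbar=\hbar_n=\sqrt{\vs/n}$, $\xi_n=2n(\cosh\ep s-1)/\vs$ and $y=\frac2\hbar\sin\frac\theta2$, so that $X=\xi_n+y^2$. For an even function $\phi$,
\begin{equation}\label{avg}
\av{\phi(y)}=\frac\hbar{2\pi}\int_{|y|<2/\hbar}\frac{\phi(y)\,dy}{\sqrt{1-\hbar^2y^2/4}}.
\end{equation}
This equals $\frac\hbar{2\pi}\int_\R\phi+O(\hbar^3)$ when $\phi=(1+y^2)^{-1}$, and when $|\phi|\lesssim(1+y^2)^{-2}+|\ln(1-e^{-2y^2})|$.

Let $d=2\sinh\frac{\ep s}2-\ep s$ for $\ep>0$, and $d=0$ for $\ep^2\le0$. We claim that, in the range of Proposition \ref{pnorm},
\begin{equation}\label{H0}
\ln(n/\vs)+H_0=\hbar_nA(\xi_n)+d+O(n^{-3/2}).
\end{equation}
For $\ep^2\le0$, $\xi_n$ is bounded and $H=h_{\xi_n}(y)-\ln(1+y^2)$. The claim follows from \eqref{avg} and the relations
\begin{gather*}
h_\xi=\frac{1-\xi}{1+y^2}+O\big((1+y^2)^{-2}\big),\qquad\frac1{2\pi}\int_\R h_\xi=A(\xi)+1,\\
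\av{\ln(1+y^2)}=\ln\frac n\vs+2\operatorname{arsinh}\frac\hbar2.
\end{gather*}
For $\ep>0$ write $H=\ln(1-e^{-2X})-\ln X$ and $X=\frac n\vs e^{\ep s}|1-e^{-\ep s}z|^2$. By \eqref{avg}, the left side of \eqref{H0} is $-\ep s+\hbar_nA_1(\xi_n)+O(n^{-3/2})$, where
\[
A_1(\xi)=\frac1{2\pi}\int_\R\ln\big(1-e^{-2(\xi+y^2)}\big)dy=-\frac1{2\sqrt{2\pi}}\sum_{j\ge1}\frac{e^{-2j\xi}}{j^{3/2}}=A(\xi)+\sqrt\xi.
\]
Since $\hbar_n\sqrt{\xi_n}=2\sinh\frac{\ep s}2$, the claim follows in this case too.

Define $\eta_n$ for $n\ge1$ by
\[\ln(D_n/\vs)=\hbar_nA(\xi_n)+d+\cE(n)-\cE(n-1)+\eta_n.\]
Each $\eta_n$ is continuous in $(\al,\ep^2)$, and $|\eta_n|\lesssim n^{-3/2}$ by Proposition \ref{pnorm} and \eqref{H0}. As $\cE(0)=0$, formula \eqref{prod} becomes
\begin{equation}\label{sum}
\ln\frac{Z_N}{b^{N^2}}=\sum_{n\le N}\hbar_nA(\xi_n)+Nd+\cE(N)+\sum_{n\le N}\eta_n.
\end{equation}

\subsection{Matching with the ferroelectric phase}
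For $0\le\ep\le1$ let $\Sigma(\ep)=\sum_{n\ge1}\eta_n$. Fix $\ep>0$ and let $N\to\infty$ in \eqref{sum}. The factorization of $X$ shows that $\cE(N)\to-\frac12\ln(1-e^{-2\ep s})$. Theorem \ref{thAF}, with $\ga=\ep$ and $t=\ep\al$, gives the exact identity
\begin{equation}\label{match}
\sum_{l\ge1}\ln(1-e^{-4\ep l})=\sum_{n\ge1}\hbar_nA_1(\xi_n)-\frac12\ln(1-e^{-2\ep s})+\Sigma(\ep).
\end{equation}

Now let $\ep\to0$. By the modular transformation of the Dedekind eta function, the left side is $-\frac{\pi^2}{24\ep}+\frac12\ln\frac\pi{2\ep}+O(\ep)$. Since $A$ is smooth, $w^{-1/2}(A_1(w)-A(0)e^{-w})$ is integrable and of bounded variation on $(0,\infty)$. Also $\sum_{n\ge1}n^{-1/2}e^{-nw}=\sqrt{\pi/w}+\zeta(\frac12)+O(w)$ as $w\to0$. Comparing the sum with an integral, we get
\begin{align*}
\sum_{n\ge1}\hbar_nA_1(\xi_n)&=\sqrt{\frac\vs{\xi_1}}\int_0^\infty A_1(w)\frac{dw}{\sqrt w}+\zeta(\tfrac12)\sqrt\vs A(0)+O(\sqrt{\xi_1})\\
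&=-\frac{\pi^2}{24\ep}+\zeta(\tfrac12)\sqrt s\,A(0)+O(\ep).
\end{align*}
Thus \eqref{match} yields
\begin{equation}\label{Sig}
\Sigma(\ep)=\frac12\ln(\pi s)-\zeta(\tfrac12)\sqrt s\,A(0)+O(\ep).
\end{equation}
By dominated convergence, this also holds at $\ep=0$.

\subsection{The double scaling limit}
Let $\xi=N\ep^2s$ be bounded. Then $\vs=s+O(N^{-1})$, $\xi_N=\xi+O(N^{-1})$ and $Nd=O(N^{-1/2})$. For $\xi\ge0$, \eqref{Sig} gives $\sum_{n\le N}\eta_n=\Sigma(0)+O(N^{-1/2})$. For $\xi<0$, dominated convergence gives the same with error $o(1)$, uniformly on compact sets.

The function $v^{-1/2}(A(\xi_Nv)-A(0))$ has bounded variation on $(0,1)$. Hence
\begin{equation}\label{mean}
\sum_{n\le N}\hbar_nA(\xi_n)=\sqrt{Ns}\,\Phi(\xi)+\zeta(\tfrac12)\sqrt s\,A(0)+O(N^{-1/2}).
\end{equation}

Finally we evaluate $\cE(N)=\frac12\|H\|_{1/2}^2$, with $\hbar=\hbar_N$. For $k\ge1$, the $k$th Fourier coefficient of $-\ln(1+y^2)$ is $\lambda^k/k$, where now $\ln\lambda=-2\operatorname{arsinh}\frac\hbar2$. The function $h_{\xi_N}(y)$ differs from the periodization $\sum_jh_{\xi_N}((\theta+2\pi j)/\hbar)$ by $O(\hbar^2)$, and their $\theta$-derivatives differ by $O(\hbar)$. The difference therefore has seminorm $O(\hbar^{3/2})$ and changes $\cE(N)$ by $O(\hbar^{3/2}\sqrt{\ln N})$. The periodization has Fourier coefficients $\frac\hbar{2\pi}\hat h_{\xi_N}(\hbar k)$, so
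\[
\cE(N)=-\frac12\ln(1-\lambda^2)+\frac\hbar{2\pi}\sum_{k\ge1}\Big(\lambda^k+\frac{\hbar k}{4\pi}\hat h_{\xi_N}(\hbar k)\Big)\hat h_{\xi_N}(\hbar k)+O(\hbar).
\]
The function $h_\xi(y)-(1-\xi)/(1+y^2)$ is analytic and $O(y^{-4})$ in a strip. Thus $\hat h_\xi$ and its derivative are bounded and decay exponentially on $(0,\infty)$, and the Riemann sum has error $O(\hbar)$. We conclude that
\begin{equation}\label{var}
\cE(N)=\frac14\ln\frac Ns-\frac12\ln2+E(\xi)+O(N^{-1/2}).
\end{equation}
Insert \eqref{Sig}, \eqref{mean} and \eqref{var} into \eqref{sum}. The terms with $\zeta(\frac12)$ cancel, and
\[
\ln\frac{Z_N}{b^{N^2}}=\sqrt{Ns}\,\Phi(\xi)+\frac14\ln(Ns)+\frac12\ln\frac\pi2+E(\xi)+o(1),
\]
with error $O(N^{-1/2})$ for $\xi\ge0$. This is Theorem \ref{thW}.\qed

\end{document}
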